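\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rema}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\PC}{\mathcal{PC}}
\newcommand{\Cl}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\cj}[2]{{}^{#1}#2}

\title[Optimal uniform simplicity]{Optimal uniform simplicity for subgroups of piecewise continuous bijections of the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I=[0,1)$ and let $\PC(I)$ be the group of piecewise continuous bijections of $I$, modulo those with finite support. Guelman and Liousse gave conditions under which a subgroup of $\PC(I)$ is $12$- or $24$-uniformly simple, depending on its involutions. We find the optimal bounds. Under their conditions, with no assumption on involutions, every non trivial element is a product of three conjugates of $f$ or $f^{-1}$ when $f^2\neq\id$, and of five conjugates of $f$ when $f$ is an involution. Neither number can be lowered.

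As corollaries, the Ulam width is exactly $3$ for $\PC(I)$, for the group of affine interval exchanges and for Thompson's group $V$, and it is exactly $4$ for Thompson's group $T$.
\end{abstract}
\maketitle

\section{Introduction}

The simplicity theorem of Ulam and von Neumann for homeomorphisms of the circle and of the sphere (\cite{UV}) comes with a bound: a fixed number of conjugates of one non trivial element and of its inverse suffices to write any other. Ulam asked for the least such number (\cite{Ul}).

\begin{defi}
A group $G$ is $\boldsymbol n$\textbf{-uniformly simple} if, for all $f,\phi\in G\setminus\{\id\}$, the element $\phi$ is a product of at most $n$ conjugates of $f^{\pm1}$. The least such $n$ is the \textbf{Ulam width} of $G$.
\end{defi}

We write $\Cl(f)$ for the conjugacy class of $f$ in $G$, and we set $\cj hg=hgh^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. An \textbf{involution} is an element of order $2$.

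For many full homeomorphism groups, three conjugates suffice by the work of Anderson (\cite{An}) and Nunnally (\cite{Nu}). Such results use infinite products of maps, which are not available when the maps must have finitely many pieces. We are concerned with groups of the latter kind.

\begin{defi} Let $I=[0,1)$, identified when convenient with $\Sone=\R/\Z$.
\begin{itemize}
\item $\PC(I)$ is the group of bijections of $I$ with finitely many discontinuities, two of them being identified if they differ at finitely many points. Its piecewise affine elements form the subgroup $\mathcal A(I)$. The piecewise increasing elements of these groups form $\PC^+(I)$ and $\mathcal A^+(I)$.
\item $PL^+(\Sone)$ is the group of orientation preserving piecewise affine homeomorphisms of the circle, and $F_2<T_2<V_2$ are \textbf{Thompson's groups} $F,T,V$ (see \cite{CFP}).
\item For multiplicatively independent integers $n_1,\dots,n_p\geq2$, let $\Lambda$ be the multiplicative group they generate. The \textbf{Stein-Thompson group} $T_{\{n_i\}}$ consists of the elements of $PL^+(\Sone)$ that have slopes in $\Lambda$, have break points in $\Z[\Lambda]$ and preserve $\Z[\Lambda]$.
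\end{itemize}
\end{defi}

The group $[F_2,F_2]$ is $6$-uniformly simple (\cite{BI}, \cite{BTV}, \cite{GG}), and Gal and Gismatullin obtained the bound $9$ for $V_2$ (\cite{GG}). Guelman and Liousse (\cite{GL}) gave general criteria for subgroups of $\PC(I)$, which yield the bound $24$ for $\PC(I)$, $\mathcal A^+(I)$, $T_2$ and other groups. Later, Hyde and Lodha (\cite{HL}) showed that finitely presented infinite simple groups can have arbitrarily large finite width, and pointed out that exact widths are hard to determine.

We recall the conditions of \cite{GL}. They involve a base point, which we move to $0$ by a rotation. Equalities and inclusions in $I$ are understood up to finite sets.

\begin{defi} Let $G<\PC(I)$. An interval is \textbf{proper} if its closure lies in $(0,1)$.
\begin{itemize}
\item $\boldsymbol{BG_0}$ consists of the elements of $G$ that are the identity outside a proper interval.
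\item $G$ is \textbf{$0$-LBS} if, whenever $g\in G$ is continuous on a proper interval $J$ and $g(J)$ is proper, some element of $BG_0$ agrees with $g$ on $J$.
\item $G$ is \textbf{$0$-proximal} if every proper interval can be sent into every interval of positive length by an element of $G$.
\item The \textbf{regular orbit} of $0$ is the set of $y\in\Sone$ such that some $g\in G$ tends to $y$ on both sides of $0$.
\item $G$ is \textbf{NCI} if each involution fails to commute with one of its conjugates.
\end{itemize}
\end{defi}

Theorem 3 of \cite{GL} treats the case $G=BG_0$. It gives the bound $8$ if $G$ has no involution and $16$ if $G$ is NCI. The main result, Theorem 4 of \cite{GL}, gives $12$ and $24$ in these two cases, under the hypotheses of Theorem \ref{main} below with an infinite regular orbit. We prove

\begin{theo}\label{bounded}
Let $G=BG_0$ be a perfect and $0$-proximal subgroup of $\PC(I)$ and let $f,\phi\in G\setminus\{\id\}$. Then $\phi$ is a product of $4$ conjugates of $f^{\pm1}$ if $f^2\neq\id$, and of $6$ conjugates of $f$ if $f^2=\id$.
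\end{theo}

\begin{theo}\label{main}
Let $G<\PC(I)$ be $0$-LBS. Assume that the regular orbit of $0$ contains a point other than $0$ and that $BG_0$ is perfect and $0$-proximal. Let $f,\phi\in G\setminus\{\id\}$.
\begin{enumerate}
\item If $f^2\neq\id$, then $\phi\in\Cl(d)\,\Cl(f^{-1})\,\Cl(f)$ for every $d\in G\setminus\{\id\}$. In particular, $\phi$ is a product of $3$ conjugates of $f^{\pm1}$.
\item If $f^2=\id$, then $\phi$ is a product of $5$ conjugates of $f$.
\item If $f^2=\id$, $\phi^2\neq\id$ and $G<\mathrm{Homeo}^+(\Sone)$, then $\phi$ is a product of $4$ conjugates of $f$.
\end{enumerate}
Thus $G$ is $5$-uniformly simple, and it is $3$-uniformly simple if it has no involution.
\end{theo}

The group $T_2$ satisfies these hypotheses, so the next result shows that each of the three numbers is optimal.

\begin{theo}\label{sharp} \
\begin{enumerate}
\item In $T_2$, an element of order $4$ is not a product of at most two elements of order $3$.
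\item Some subgroup of $PL^+(\Sone)$ satisfies the hypotheses of Theorem \ref{main}, with an infinite regular orbit, and has Ulam width exactly $5$.
\item In $T_2$, an element of order $3$ is not a product of at most three involutions.
\end{enumerate}
\end{theo}

We deduce

\begin{coro}\label{cor1}
The groups $\PC(I)$, $\PC^+(I)$, $\mathcal A(I)$, $\mathcal A^+(I)$ and $V_2$ have Ulam width exactly $3$.
\end{coro}

\begin{coro}\label{cor2}
The group $T_2$ has Ulam width exactly $4$. The group $PL^+(\Sone)$ and the groups $T_{\{n_i\}}$ with $n_2=n_1^{2k}-1$ have Ulam width $3$ or $4$.
\end{coro}

\begin{coro}\label{cor3}
Every element of $T_2$ is a product of two commutators, and the involutions of $T_2$ are not commutators.
\end{coro}

Theorem \ref{bounded} also lowers the bound for $[F_2,F_2]$ from $6$ to $4$. As for the question of O'Farrell and Short on products of involutions (\cite{OS}), the least number of involutions that suffices to write every element is $3$ for the groups of Corollary \ref{cor1} and $4$ for $T_2$.

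\begin{rema}
We do not decide between $3$ and $4$ in the second part of Corollary \ref{cor2}, and we do not claim that Theorem \ref{bounded} is optimal. The example showing that Theorem \ref{main}(1) is optimal lives in a group that has involutions.
\end{rema}

The upper bounds rest on one observation. If $f^2\neq\id$, there is a fixed element $e$, trivial on an open set $W$, such that $\Cl(f^{-1})\Cl(f)$ contains $\psi e$ for \emph{every} product $\psi$ of commutators supported in $W$. On the other hand, any product of two non trivial classes contains an element of this form. The lower bounds come from the Euler class and from a parity invariant of involutions.

\section{Displacement and commutators}

\subsection{The setting.}
Let $G$ be a group of homeomorphisms of a Hausdorff space $X$ without isolated points. Open sets are taken to be non empty. For $U$ open, $G_U$ is the group of elements that fix every point outside $U$, and $G_U'$ is its commutator subgroup. An element that is the identity on $U$ commutes with $G_U$.

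\begin{defi}\label{axioms}
Fix a non empty finite set $P\subset X$, and let $BG$ be the group of elements of $G$ that are the identity near $P$. We consider four conditions.
\begin{itemize}
\item[(H1)] If $K\subset X\setminus P$ is closed in $X$ and $U$ is open, then $k(K)\subset U$ for some $k\in BG$.
\item[(H2)] The group $BG$ is perfect.
\item[(H3)] If $g\in G$ and $q,g(q)\notin P$, then some $k\in BG$ agrees with $g$ near $q$.
\item[(H4)] There is $g\in G$ with $g(P)\cap P=\emptyset$.
\end{itemize}
\end{defi}

To put $\PC(I)$ in this setting, we double the points of $I$. Let
\[X=\{x^+:0\leq x<1\}\cup\{x^-:0<x\leq1\},\qquad P=\{0^+,1^-\},\]
where $x^-<x^+<y^-$ for $x<y$. In the order topology, $X$ is compact and Hausdorff, has no isolated point, and has the sets $[x^+,y^-]$ with $x<y$ as a basis. A piecewise continuous bijection is piecewise monotone, so taking one-sided limits defines a faithful action of $\PC(I)$ on $X$ by homeomorphisms. For $G<\PC(I)$ we have $BG=BG_0$.

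\begin{lemm}\label{transl}
The groups of Theorem \ref{bounded} satisfy {\rm(H1)} and {\rm(H2)}. The groups of Theorem \ref{main} satisfy {\rm(H1)--(H4)}.
\end{lemm}

\begin{proof}
A closed set disjoint from $P$ lies over a proper interval, so (H1) is the $0$-proximality of $BG_0$. Condition (H2) is assumed. If $q=x^\pm$ and $g(q)$ are not in $P$, a short interval $J$ on the corresponding side of $x$ is proper, $g$ is continuous on $J$, and $g(J)$ is proper. So $0$-LBS gives (H3). A point $y\neq0$ of the regular orbit gives $g$ with $g(P)=\{y^-,y^+\}$, whence (H4).
\end{proof}

We say that an open set $V$ is \textbf{wandering} for $t$ if the sets $t^n(V)$, $n\geq0$, are pairwise disjoint.

\begin{lemm}\label{wander}
Assume {\rm(H1)}. For every open set $U$, some $t\in G_U$ has a wandering open set $V\subset U$.
\end{lemm}

\begin{proof}
Choose pairwise disjoint open sets $V_0$, $V_1$ and $O\supset P$, and $s\in BG$ with $s(X\setminus O)\subset V_1$. Then $s^n(V_0)\subset V_1$ for all $n\geq1$, so $V_0$ is wandering for $s$. The map $s$ is the identity outside a closed set $K$ disjoint from $P$, and $V_0\subset K$. Take $k$ with $k(K)\subset U$, and set $t=\cj ks$ and $V=k(V_0)$.
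\end{proof}

\begin{lemm}\label{compress}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H4)}, and let $U,V$ be open.
\begin{itemize}
\item[(a)] Some element of $G$ sends $P$ into $U$, and some element of $G$ sends $X\setminus U$ into $V$.
\item[(b)] If $g\in G$ is the identity on $U$, then $g\in G'_{X\setminus\overline{U_1}}$ for some open set $U_1\subset U$.
\end{itemize}
\end{lemm}

\begin{proof}
(a) Composing the element given by (H4) with one given by (H1), we get $g_1$ with $g_1(P)\subset U$. The closed set $g_1^{-1}(X\setminus U)$ misses $P$, so some $k$ sends it into $V$. Then $kg_1^{-1}(X\setminus U)\subset V$.

(b) By (a), we may conjugate so that $P\subset U$. Then $g\in BG$, so $g$ is a product of commutators of finitely many elements of $BG$. These are all the identity on an open set $U_1$ with $P\subset U_1\subset U$, hence on $\overline{U_1}$.
\end{proof}

\subsection{Products of commutators.}
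Suppose that $V,t(V),\dots,t^n(V)$ are pairwise disjoint. For $x_0,\dots,x_n\in G_V$, set
\[\langle x_0,\dots,x_n\rangle_t=x_0\cdot\cj t{x_1}\cdots\cj{t^n}{x_n}.\]
The factors commute, so these expressions multiply coordinate by coordinate. The following telescoping identity is standard; see Burago, Ivanov and Polterovich (\cite[Section 2]{BIP}).

\begin{lemm}\label{tele}
If $x_n\cdots x_1x_0=\id$, then $\langle x_0,\dots,x_n\rangle_t=[h,t]$, where $h=\langle h_0,\dots,h_{n-1},\id\rangle_t$ and $h_i=x_i\cdots x_0$.
\end{lemm}

Indeed, $[h,t]=h\cdot\cj t{h^{-1}}=\langle h_0,h_1h_0^{-1},\dots,h_{n-1}h_{n-2}^{-1},h_{n-1}^{-1}\rangle_t$.

\smallskip

We also use the classical fact that a product $\psi$ of $m$ commutators in a group can be written in that group as
\begin{equation}\label{rev}
\psi=x_0x_1\cdots x_{3m-1}\qquad\text{with}\qquad x_{3m-1}\cdots x_1x_0=\id.
\end{equation}
For $\psi=[a,b]$, take $(x_0,x_1,x_2)=(a,b,a^{-1}b^{-1})$. In general, concatenate such triples.

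\begin{lemm}\label{twocomm}
Let $t\in G_U$ and let $V\subset U$ be wandering for $t$. Every $\psi\in G_V'$ is of the form $[h,t]\,[h',t]$ with $h,h'\in G_U$.
\end{lemm}

\begin{proof}
Choose $x_0,\dots,x_n\in G_V$ as in \eqref{rev}. Then
\[\psi=\langle x_0,\dots,x_n\rangle_t\ \langle x_0^{-1}\psi,x_1^{-1},\dots,x_n^{-1}\rangle_t.\]
Since $x_n\cdots x_0=\id$ and $x_n^{-1}\cdots x_0^{-1}\psi=\id$, Lemma \ref{tele} applies to both factors. The elements it provides are supported in $\bigcup_i t^i(V)\subset U$.
\end{proof}

\section{The tripod method}

\begin{defi}\label{deftripod}
A conjugation invariant set $\cS\subset G$ \textbf{contains a tripod} if there are $e,g_1,g_2\in G$ and an open set $U$ such that
\begin{itemize}
\item $U$, $g_1(U)$ and $g_2(U)$ are pairwise disjoint,
\item $e$ is the identity on $U\cup g_1(U)$, and
\item $e\cdot x_0\cdot\cj{g_1}{x_1}\cdot\cj{g_2}{(x_1x_0)^{-1}}\in\cS$ for all $x_0,x_1\in G_U$.
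\end{itemize}
\end{defi}

\begin{lemm}\label{tripod}
Let $a,b\in G$ and let $U$ be open. If $U$, $a(U)$, $a^2(U)$ are pairwise disjoint and $b=a$ on $U\cup a(U)$, then $\Cl(b^{-1})\Cl(a)$ contains a tripod. In particular, $\Cl(f^{-1})\Cl(f)$ contains a tripod whenever $f^2\neq\id$.
\end{lemm}

\begin{proof}
Take $e=b^{-1}a$, $g_1=a$ and $g_2=a^2$. By Lemma \ref{tele}, the element $\langle x_0,x_1,(x_1x_0)^{-1}\rangle_a$ is of the form $[h,a]$, and $e\,[h,a]=b^{-1}\cdot\cj{ah}a$. For the last claim, take $a=b=f$ and let $U$ be a small neighbourhood of a point moved by $f^2$.
\end{proof}

\begin{prop}\label{absorb}
Assume {\rm(H1)}. If $\cS$ contains a tripod, then there are an open set $W$ and $e_1\in G$, equal to the identity on $W$, such that $\psi e_1\in\cS$ for every $\psi\in G_W'$.
\end{prop}

\begin{proof}
Let $e,g_1,g_2,U$ be as in Definition \ref{deftripod}. By Lemma \ref{wander}, choose $t\in G_U$ with a wandering set $V\subset U$, and then $s\in G_V$ with a wandering set $W\subset V$. Set
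\[y=\langle\id,s^{-1},s,s^{-1},s\rangle_t,\qquad e_1=e\cdot y\cdot\cj{g_1}{t^{-1}}\cdot\cj{g_2}t.\]
The four factors of $e_1$ are the identity on $V$, hence on $W$.

Let $\psi\in G_W'$. By Lemma \ref{twocomm} applied to $\psi^{-1}$, there are $h,h'\in G_V$ such that
\[\cj hs\cdot s^{-1}\cdot\cj{h'}s\cdot s^{-1}\cdot\psi=\id.\]
Therefore Lemma \ref{tele} gives $k\in G_U$ with
\[[k,t]=\langle\psi,s^{-1},\cj{h'}s,s^{-1},\cj hs\rangle_t=\cj m{(\psi y)},\]
where $m=\langle\id,\id,h',\id,h\rangle_t\in G_U$.

We now use the tripod with $x_0=[k,t]$ and $x_1=\cj k{t^{-1}}$. Since $x_1x_0=t^{-1}$, we obtain
\[e\cdot\cj m{(\psi y)}\cdot\cj{g_1k}{t^{-1}}\cdot\cj{g_2}t\in\cS.\]
The element $m^{-1}\cdot\cj{g_1}{k^{-1}}$ is supported in $U\cup g_1(U)$, so it commutes with $e$ and with $\cj{g_2}t$. Conjugating by it gives $e\cdot\psi y\cdot\cj{g_1}{t^{-1}}\cdot\cj{g_2}t\in\cS$. This element is $\psi e_1$, because $\psi$ commutes with $e$.
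\end{proof}

\begin{prop}\label{meet}
Assume {\rm(H1)--(H4)}. If $\cS$ contains a tripod, then $\cS$ meets $\Cl(a)\Cl(b)$ for all $a,b\in G\setminus\{\id\}$.
\end{prop}

\begin{proof}
We first choose $a$ and $b$ in their classes so that $ab$ is the identity on an open set. Each of them sends some open set off itself. By Lemma \ref{compress}(a), after conjugating them separately, $a(P)$ and $b(P)$ are disjoint from $P$. Let $p\in P$. The element $a^{-1}b^{-1}$ sends $b(p)\notin P$ to $a^{-1}(p)\notin P$. By (H3), it agrees near $b(p)$ with some $k\in BG$, and then $kbk^{-1}=a^{-1}$ near $p$. Replacing $b$ by $\cj kb$, we find an open set $V$ on which $ab$ is the identity and such that $a(V)\cap V=\emptyset$. By Lemma \ref{compress}(b), after shrinking $V$ we also have
\[ab\in G'_{X\setminus\overline V}.\]

Next, let $W$ and $e_1$ be given by Proposition \ref{absorb}. After shrinking $W$, we have $e_1\in G'_{X\setminus\overline W}$. We transport $W$ and $e_1$ by an element that sends $X\setminus W$ into $V$. As $\cS$ is conjugation invariant, the conclusion of Proposition \ref{absorb} still holds, and now
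\[e_1\in G_V',\qquad X\setminus V\subset W.\]

Finally,
\[\cj{e_1}a\cdot b=e_1\psi,\qquad\text{where }\ \psi=\cj a{e_1^{-1}}\cdot ab.\]
The open set $a(V)$ misses $V$, hence $\overline V$. So both $\cj a{e_1^{-1}}$ and $ab$ lie in $G'_{X\setminus\overline V}\subset G_W'$. Thus $\psi$ lies in $G_W'$ and commutes with $e_1$, and $\cj{e_1}a\cdot b=\psi e_1\in\cS$.
\end{proof}

\section{Uniform simplicity, proof of Theorems \ref{bounded} and \ref{main}}

By Lemma \ref{transl}, we may use the results of the previous sections.

\subsection{Proof of Theorem \ref{bounded}.}
The element $\phi$ is a product of commutators of elements supported in one closed set disjoint from $P$. By (H1), it has a conjugate in $G_W'$ for every open set $W$.

Suppose that $f^2\neq\id$. The set $\cS=\Cl(f^{-1})\Cl(f)$ is closed under inversion and contains a tripod. Let $W$ and $e_1$ be given by Proposition \ref{absorb}. We may assume that $\phi\in G_W'$. Then $\phi e_1$ and $e_1$ lie in $\cS$, so $\phi=(\phi e_1)e_1^{-1}$ is a product of four conjugates of $f^{\pm1}$.

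Suppose that $f^2=\id$, and let $U$ be open with $f(U)\cap U=\emptyset$. By Lemmas \ref{wander} and \ref{twocomm}, we may assume that $\phi$ is a product of two commutators in $G_U$. By \eqref{rev}, $\phi=x_0\cdots x_5$ with $x_i\in G_U$ and $x_5\cdots x_0=\id$. For $x,y\in G_U$ we have
\[\cj xf\cdot\cj{y^{-1}}f=\langle xy,\,x^{-1}y^{-1}\rangle_f.\]
Multiplying these identities for $(x_0,x_1)$, $(x_2,x_3)$ and $(x_4,x_5)$, we write $\langle\phi,\id\rangle_f=\phi$ as a product of six conjugates of $f$. \qed

\subsection{Proof of Theorem \ref{main}.} \

(1) By Lemma \ref{tripod} and Proposition \ref{meet}, the sets $\Cl(f^{-1})\Cl(f)$ and $\Cl(d^{-1})\Cl(\phi)$ intersect. Hence $\phi\in\Cl(d)\Cl(f^{-1})\Cl(f)$.

\smallskip

(2) Let $U$ be open with $f(U)\cap U=\emptyset$, and let $t\in G_U$ have infinite order (Lemma \ref{wander}). The element $r=[t,f]\in\Cl(f)^2$ agrees with $t$ on $U$, so it has infinite order. By (1),
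\[\phi\in\Cl(f)\Cl(r^{-1})\Cl(r)\subset\Cl(f)^5.\]

(3) Choose $p\in\Sone$ with $\phi^2(p)\neq p$, and orient the circle so that $p,\phi(p),\phi^2(p)$ are in positive cyclic order. The union of the arc $[p,\phi(p)]$ and of its image is $[p,\phi^2(p)]$. So $[p,\phi(p)]$ lies in an open arc $J$ with $\overline J\cup\phi(\overline J)\neq\Sone$. By Lemma \ref{compress}(a), after conjugating $\phi$ we may assume that $J$ and $\phi(J)$ are proper. Since $G$ is $0$-LBS, some $u\in BG_0$ agrees with $\phi$ on $J$.

Let $Y$ be an open neighbourhood of $P$, disjoint from $J$, on which $u$ is the identity. Choose an open set $U_0$ with $f(U_0)\cap U_0=\emptyset$, and $k$ with $k(X\setminus U_0)\subset Y$. Then $f_1=\cj kf$ sends $X\setminus Y$ into $Y$, so $\cj{f_1}u\in G_Y$. Hence $r=[u,f_1]\in\Cl(f)^2$ agrees with $\phi$ on $J$.

The arc $J$ contains $p$ and $\phi(p)$. So Lemma \ref{tripod} applies with $a=\phi$, $b=r$ and a small neighbourhood $U$ of $p$. By Proposition \ref{meet}, $\Cl(r^{-1})\Cl(\phi)$ meets $\Cl(f)^2$, and therefore $\phi\in\Cl(f)^4$. \qed

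\begin{rema}
The proofs of (1) and (2) apply to every group of homeomorphisms satisfying (H1)--(H4).
\end{rema}

\section{Proof of Corollaries}

It is checked in \cite[Section 5]{GL} that $\PC(I)$, $\PC^+(I)$, $\mathcal A(I)$, $\mathcal A^+(I)$ and the groups of Corollary \ref{cor2} satisfy the hypotheses of Theorem \ref{main}. Theorem \ref{sharp} is proved in Sections \ref{euler} and \ref{five}, independently of this section.

\subsection{Proof of Corollary \ref{cor1}.}
Let $G$ be one of the five groups. A \textbf{region} is a non empty finite union of intervals $[x,y)$, with dyadic endpoints if $G=V_2$. Any two regions are related by a bijection made of finitely many pieces of elements of $G$. Moreover, a bijection of $I$ that agrees with an element of $G$ on each member of a finite partition into regions belongs to $G$.

For $G=V_2$, these two properties show that $G$ is $0$-LBS and that $BG_0$ is $0$-proximal. The group $BG_0$ is a union of copies of the simple group $V_2$, so it is perfect, and $G$ contains the dyadic rotations. Thus Theorem \ref{main} applies to all five groups. For the upper bound, it remains to consider an involution $f$.

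\smallskip

\emph{Classes of involutions.} Let $a$ be an involution. If $a$ fixes a point of $X$, it is increasing near this point, hence equal to the identity there because $a^2=\id$. So the fixed set $E$ of $a$ in $X$ is empty or corresponds to a region. Its complement is covered by finitely many regions, each disjoint from its image. Going through them in turn and discarding the orbits already met, we obtain a region $R$ with $I=E\sqcup R\sqcup a(R)$. It follows that there are exactly two classes of involutions, according to whether $E$ is empty or not. Indeed, a conjugator is obtained by matching the sets $E$ and $R$ and extending equivariantly. For $\mathcal A^+(I)$, this is \cite[Lemma 6.1]{GL}.

Let permutations of $\{1,\dots,8\}$ act by translations on the eight intervals of length $1/8$. The identities
\begin{align*}
(12)(34)(56)(78)&=(12)(34)\cdot(56)(78),\\
(14)(23)&=(12)(34)(56)(78)\cdot(13)(24)(56)(78)
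\end{align*}
show that each class lies in the square of the other. So every involution lies in $\Cl(f)\cup\Cl(f)^2$.

\smallskip

\emph{The case $\phi^2\neq\id$.} Choose regions $U$ and $U'$ such that the six regions $\phi^j(U)$, $\phi^j(U')$, $j=-1,0,1$, are pairwise disjoint and do not cover $I$. There is $a\in\Cl(f)$ that agrees with $\phi^{-1}$ on $U\cup U'$ and exchanges $\phi(U)$ with $\phi(U')$. Indeed, we may define $a$ on the remaining region as the identity or as an involution without fixed points, according to the class of $f$. Set
\[e=\phi a,\qquad g_1=\phi^{-1}a\phi,\qquad g_2=a\phi.\]
Then $g_1(U)=U'$, $g_2(U)=\phi(U')$, and $e$ is the identity on $U\cup U'$. Given $x_0,x_1\in G_U$, put $h=x_0\cdot\cj{g_1}{x_1}$ and $k=\cj\phi{x_0^{-1}}$. We have
\[[a,k]=\cj{g_2}{x_0^{-1}}\cdot\cj\phi{x_0},\qquad[h,\phi]=x_0\cdot\cj{g_1}{x_1}\cdot\cj\phi{x_0^{-1}}\cdot\cj{g_2}{x_1^{-1}}.\]
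Since factors with disjoint supports commute,
\[e\cdot x_0\cdot\cj{g_1}{x_1}\cdot\cj{g_2}{(x_1x_0)^{-1}}=e\,[a,k]\,[h,\phi]=\phi\,(\cj ka\cdot\cj h\phi)\,\phi^{-1}.\]
So $\Cl(f)\Cl(\phi)$ contains a tripod. By Proposition \ref{meet} it meets $\Cl(f)^2$, and $\phi\in\Cl(f)^3$.

\smallskip

\emph{The lower bound.} Let $g\in V_2<G$ send the intervals
\[[0,\tfrac12),\quad[\tfrac12,\tfrac58),\quad[\tfrac58,\tfrac34),\quad[\tfrac34,\tfrac78),\quad[\tfrac78,1)\]
affinely onto $[0,\frac14)$, $[\frac12,\frac34)$, $[\frac14,\frac38)$, $[\frac34,1)$, $[\frac38,\frac12)$ respectively. In $X$, it has one attracting fixed point $0^+$, two repelling ones $(\frac12)^+$ and $(\frac34)^+$, and no other. Hence $g$ is not conjugate to $g^{-1}$, so it is not a product of at most two involutions. \qed

\subsection{Proof of Corollaries \ref{cor2} and \ref{cor3}.}
Each group $G$ of Corollary \ref{cor2} is defined by a group of slopes $\Lambda$ and a ring of break points $A$. We use the criterion of Bieri and Strebel (\cite[Theorem A4.1]{BS}): two intervals with endpoints in $A$ are related by a PL homeomorphism with these slopes and break points if and only if their lengths agree modulo the submodule $(1-\Lambda)A$ generated by the elements $(1-\lambda)a$. Here $(1-\Lambda)A=A$. For $T_{\{n_i\}}$, this holds because $n_1-1$ and $n_2-1$ are coprime.

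Given two involutions $a,b\in G$, choose such a homeomorphism $k$ from $[0,a(0)]$ onto $[0,b(0)]$, and extend it by $bka$ on the other arc. This conjugates $a$ to $b$. So all involutions are conjugate, and $G$ is $4$-uniformly simple by Theorem \ref{main}(1) and (3).

The same criterion gives an element of order $3$ that permutes three arcs cyclically. It is not a product of at most two involutions, by Remark \ref{dihedral} below. So the width is at least $3$. For $T_2$ it is $4$, by Theorem \ref{sharp}(3).

Finally, Theorem \ref{main}(1), with $d$ a non trivial commutator, shows that every element of $T_2$ is a product of two commutators. Lemma \ref{forbidden}(d) completes the proof of Corollary \ref{cor3}. \qed

\section{Elements of finite order in Thompson-like groups}\label{euler}

Let $D=\Z[\frac12]$. Let $H$ be the group of elements of $PL^+(\Sone)$ whose pieces have the form $x\mapsto2^kx+b$ with $k\in\Z$ and $b\in D$. It contains $T_2$.

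\begin{rema}\label{dihedral}
Finite subgroups of $\mathrm{Homeo}^+(\Sone)$ are cyclic and act freely. If a product of two involutions has finite order, they generate a finite group, so they are equal and the product is trivial.
\end{rema}

Let $\Gamma$ be the fundamental group of a closed oriented surface $\Sigma$ of genus at least $2$, and let $\rho:\Gamma\to\mathrm{Homeo}^+(\Sone)$ be a morphism. The Milnor-Wood inequality (\cite{Wo}) says that its Euler number satisfies $|\eu(\rho)|\leq|\chi(\Sigma)|$. In case of equality, Matsumoto's theorem (\cite{Ma}) gives a faithful Fuchsian action $\rho_0$ and a continuous surjection $\pi:\Sone\to\Sone$ with $\pi\rho(\gamma)=\rho_0(\gamma)\pi$ for all $\gamma\in\Gamma$.

For $T_2$, the next lemma can be extracted from the work of Ghys and Sergiescu (\cite{Gh}, \cite{GS}); see also \cite[Corollary 1.3]{DEKK}. We give a proof for $H$, using the tree studied by Hyde, Skipper and Zaremsky in \cite{HSZ}.

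\begin{lemm}\label{strict}
If $\rho(\Gamma)\subset H$, then $|\eu(\rho)|<|\chi(\Sigma)|$.
\end{lemm}

\begin{proof}
Suppose that equality holds. Only countably many points have a non trivial stabilizer under $\rho_0$, and $\pi$ is onto. So some irrational point $x$ has a trivial stabilizer under $\rho$.

Join each irrational $y\in\R/\Z$ to $2y$. No irrational point is periodic under doubling, so the components of this graph are trivalent trees. If $g(y)=2^ky+b$, $2^nb\in\Z$ and $n\geq\max(0,-k)$, then $2^ng(y)=2^{n+k}y$ in $\R/\Z$. Thus each $g\in H$ moves the vertices by a bounded distance. It follows that $\gamma\mapsto\rho(\gamma)(x)$ is an injective Lipschitz map from a Cayley graph of $\Gamma$ to a trivalent tree.

The two sides of an edge of the tree define a partition of $\Gamma$. The number of Cayley edges joining the two parts is bounded independently of the edge, because their endpoints are sent within a bounded distance of it. As $\Gamma$ is one-ended, one part is finite. As $\Gamma$ is non amenable, this part has at most $M$ elements, for a constant $M$.

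Take a finite set of more than $2M$ points of the orbit, and a vertex such that none of its three branches contains more than half of them. The complement of each branch contains more than $M$ points of the orbit, so each branch contains at most $M$. Hence $|\Gamma|\leq3M+1$, which is absurd.
\end{proof}

\begin{prop}\label{orbifold}
Let $c_1,\dots,c_m\in H$ have finite orders $n_1,\dots,n_m\geq2$. Assume that $c_1\cdots c_m$ is a product of $g\geq0$ commutators in $H$, and that
\[\chi=2-2g-\sum_i\Big(1-\frac1{n_i}\Big)<0.\]
Then the sum of the rotation numbers $\rot(c_i)$ is at distance less than $|\chi|$ from $\Z$.
\end{prop}

\begin{proof}
The relation defines an action of the cocompact Fuchsian group $\Delta$ of signature $(g;n_1,\dots,n_m)$. We use two standard facts about its rational Euler number $\eu$, which is that of the associated Seifert fibration (see \cite{EHN} and \cite[Section 3]{Sc}). First, $\eu\equiv\pm\sum_i\rot(c_i)$ modulo $\Z$. Second, the restriction to a torsion free subgroup of finite index $n$ has Euler number $n\cdot\eu$. Such a subgroup exists, and it is the group of a surface of Euler characteristic $n\chi$. Lemma \ref{strict} gives $|\eu|<|\chi|$.
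\end{proof}

\begin{lemm}\label{forbidden}
None of the following exists in $H$:
\begin{itemize}
\item[(a)] elements of orders $3,3,4$ with product $\id$;
\item[(b)] elements of orders $2,2,2,3$ with product $\id$;
\item[(c)] five involutions with product $\id$;
\item[(d)] an involution that is a commutator.
\end{itemize}
\end{lemm}

\begin{proof}
The rotation number of an element of order $n$ has order $n$ in $\R/\Z$. In the four cases, $|\chi|$ equals $\frac1{12}$, $\frac16$, $\frac12$ and $\frac12$ respectively. Each time, the sum of the rotation numbers is a multiple of $|\chi|$ and is not an integer. This contradicts Proposition \ref{orbifold}.
\end{proof}

The group $T_2$ has elements of every finite order, obtained by permuting cyclically the intervals of a standard dyadic partition. Items (1) and (3) of Theorem \ref{sharp} now follow from (a), (b) and Remark \ref{dihedral}.

\section{A group of Ulam width five}\label{five}

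In this section we prove Theorem \ref{sharp}(2). We use the jumps of the derivative, as in \cite{GS}; related morphisms appear in \cite{HL}.

\subsection{The group.}
Let $\widehat G$ consist of the elements of $H$ whose slopes are powers of $4$ and whose break points lie in $\frac13D$. Since $4^k-1\in3D$, these maps preserve each of the three sets $D_c=(\frac c3+D)/\Z$, $c=0,1,2$, and they form a group. For $g\in\widehat G$, set $\delta_g(x)=\log_4\big(g'(x^+)/g'(x^-)\big)\in\Z$. The chain rule reads
\begin{equation}\label{chain}
\delta_{gh}(x)=\delta_g(h(x))+\delta_h(x).
\end{equation}
Hence each $\sigma_c(g)=\sum_{x\in D_c}\delta_g(x)$ is a morphism. We define
\[\sigma=(\sigma_0,\sigma_1,\sigma_2):\widehat G\to\Z^3,\qquad G=\ker\sigma.\]

Let $w\in\widehat G$ be the identity outside $[\frac18,\frac18+\frac5{48}]$, with slope $4$ on the first fifth of this interval and slope $\frac14$ on the rest. Its break points lie in $D_0$, $D_1$, $D_2$ in this order, and $\sigma(w)=(1,-2,1)$. Its conjugate $w'$ by the rotation of angle $\frac13$ also lies in $B\widehat G_0$, and $\sigma(w')=(1,1,-2)$.

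\begin{lemm}
The group $G$ satisfies the hypotheses of Theorem \ref{main}, and the regular orbit of $0$ is infinite.
\end{lemm}

\begin{proof}
The second claim holds because $G$ contains the dyadic rotations.

After rescaling by $3$, the stabilizer of $0$ in $\widehat G$ is Brown's group $F_{4,3}$. Its abelianization is $\Z^4$ and its commutator subgroup $F'$ is simple and non abelian (\cite[Section 4]{Br}). The slopes at the two endpoints define a morphism onto $\Z^2$ with kernel $B\widehat G_0$, so $B\widehat G_0/F'\simeq\Z^2$. As $\sigma(w)$ and $\sigma(w')$ are independent, $\sigma$ is injective on this quotient. Thus $BG_0=F'$ is perfect.

We apply the criterion of Bieri and Strebel with $\Lambda=\langle4\rangle$ and $A=\frac13D$, so that $(1-\Lambda)A=D$. It shows that any two intervals with dyadic endpoints are related by a homeomorphism with the allowed slopes and break points. Consequently $B\widehat G_0$ is $0$-proximal and $\widehat G$ is $0$-LBS.

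It remains to pass to $G$. Let $g\in B\widehat G_0$ and let $J$ be a proper interval. Choose $k\in B\widehat G_0$ sending the support of $g$ into an interval disjoint from $J$. Then $[g,k]$ lies in $BG_0$ and agrees with $g$ on $J$. So $BG_0$ is $0$-proximal and $G$ is $0$-LBS.
\end{proof}

\subsection{A parity invariant of involutions.}
Let $a\in\widehat G$ be an involution. It acts freely on $D_0$. Choose a set $R\subset D_0$ that contains one point of each orbit, and define
\[\varepsilon(a)=\sum_{x\in R}\delta_a(x)\pmod 2.\]
By \eqref{chain}, $\delta_a(a(x))=-\delta_a(x)$, so $\varepsilon(a)$ does not depend on $R$.

\begin{lemm}\label{parity} \
\begin{itemize}
\item[(a)] For $k\in\widehat G$, we have $\varepsilon(\cj ka)\equiv\varepsilon(a)+\sigma_0(k)\pmod2$.
\item[(b)] If $a_1,\dots,a_4\in\widehat G$ are involutions with $a_1a_2a_3a_4=\id$, then $\sum_i\varepsilon(a_i)\equiv0\pmod2$.
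\end{itemize}
\end{lemm}

\begin{proof}
(a) By \eqref{chain}, $\delta_{kak^{-1}}(k(x))=\delta_a(x)+\delta_k(a(x))-\delta_k(x)$. Sum over $x\in R$ and use $D_0=R\sqcup a(R)$.

(b) The abstract group generated by four involutions with trivial product is the group of maps $v\mapsto\pm v+v_0$ of $\Z^2$. In it, every word of odd length is conjugate to one of the four generators. So no word of odd length in the $a_i$ fixes a point of the circle. Choose one point in each orbit of $\langle a_1,\dots,a_4\rangle$ on $D_0$, and let $R$ be the set of their images under the words of even length. Each $a_i$ exchanges $R$ and $R^c=D_0\setminus R$. Summing \eqref{chain} for $a_1a_2a_3a_4=\id$ over $R$ gives
\[0=\sum_{R}\delta_{a_4}+\sum_{R^c}\delta_{a_3}+\sum_{R}\delta_{a_2}+\sum_{R^c}\delta_{a_1}\equiv\sum_i\varepsilon(a_i)\pmod2.\qedhere\]
\end{proof}

\subsection{The width of $\boldsymbol G$ is five.}
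Let $f\in G$ be the rotation of angle $\frac12$ and let $\phi=\cj wf$. Since $G$ is normal in $\widehat G$, the involution $\phi$ lies in $G$. By Lemma \ref{parity}(a), $\varepsilon$ vanishes on the class $\Cl(f)$ of $f$ in $G$, whereas $\varepsilon(\phi)=1$. So $\phi\notin\Cl(f)$. Moreover,
\begin{itemize}
\item $\phi\notin\Cl(f)^2$ by Remark \ref{dihedral},
\item $\phi\notin\Cl(f)^3$ by Lemma \ref{parity}(b),
\item $\phi\notin\Cl(f)^4$ by Lemma \ref{forbidden}(c).
\end{itemize}
Hence the Ulam width of $G$ is at least $5$, and it equals $5$ by Theorem \ref{main}. \qed

\end{document}
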